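\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rmaj}{\operatorname{rmaj}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\Occ}{\operatorname{Occ}}
\newcommand{\Pat}{\operatorname{Pat}}
\newcommand{\dash}{\mbox{-}}
\newcommand{\sg}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{$q$ Statistics on $S_n$: Optimal Equidistribution\\
and Pattern Avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
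The $q$-inversion number and the $q$-reverse major index of Regev and
Roichman are shown to be equidistributed, with a hook formula, on the
classes of an explicit equivalence relation. For every $q$, these classes
form the unique finest partition of the symmetric group into weak order
intervals with this property. The same classes characterize the order ideals
on which equidistribution holds. We also determine the consecutive
patterns which may replace the descent in the theorems of
Foata--Sch\"utzenberger and Regev--Roichman, and show that a single dashed
pattern preserves MacMahon's theorem only if its one dash cuts off the letter~$1$.
\end{abstract}

\section{Introduction}

By a theorem of MacMahon, the inversion number and the major index have the
same distribution on $S_n$. Foata and Sch\"utzenberger~\cite{FS} showed that
this remains true when the descent set of the inverse is prescribed.
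Bj\"orner and Wachs~\cite{BW1,BW2} showed that it remains true on the linear
extensions of a recursively labelled forest, in particular on each sylvester
class in the sense of~\cite{HNT1}. They also obtained a converse for naturally
labelled posets. For invariance of principal order ideals under Foata's
bijection see~\cite{BW2,LM}. For refinements which involve other statistics
see~\cite{HNT2,Liu}.

Regev and Roichman~\cite{RR} introduced statistics $\inv_q$, $\rmaj_q$,
$\Des_q$ and $\Del_q$, one of each for every positive integer $q$. Their
strongest theorem \cite[Theorem~11.5]{RR} says that $\inv_q$ and $\rmaj_q$ are
equidistributed on every set
\begin{equation}\label{RRset}
\{\pi \mid \Des_q(\pi^{-1})=B_1,\ \Del_q(\pi^{-1})=B_2\}.
\end{equation}
They deduced equidistribution on the permutations whose inverses avoid a
certain set $\Pat(q)$ of dashed patterns. Bernstein and Regev~\cite{BR} gave
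bijective proofs, by lifting Foata's bijection along a covering map $f_q$.

This paper asks how far these theorems can be pushed.

\medskip

First, we cut the sets~(\ref{RRset}) into intervals of the weak order, called
{\it $q$-classes}, on each of which equidistribution still holds. For $q=1$
this is the Bj\"orner--Wachs theorem, and for larger $q$ it is lifted from that
case along $f_q$, as in~\cite{RR,BR}. We then prove that the result is optimal:
{\it every} partition into intervals on which equidistribution holds is a
coarsening of the partition into $q$-classes. As far as we know this is new even
for $q=1$. See Theorems~\ref{main1} and~\ref{main2}.

Second, the patterns in $\Pat(q)$ end with a descent, that is, with the
consecutive pattern $21$. We determine all the consecutive patterns which can
take its place in~\cite[Theorem~11.5]{RR}, see Theorems~\ref{main4}
and~\ref{main5}. Some of them give equidistribution on sets which are not
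unions of $q$-classes, so they go beyond the Bj\"orner--Wachs theorem and its
lifts. Other placements of dashes are ruled out in Theorem~\ref{main6}.
Related enumerations over pattern-avoiding permutations appear in~\cite{DDJSS,Zh}.

Two questions which are not settled here are stated in Remark~\ref{open}.

\section{The main results}\label{mr}

Throughout, $n$ and $q$ are positive integers, $m=n+q-1$, and permutations are
written as words. For $\sg\in S_m$ let
$c_j(\sg)=\#\{i<j\mid \sg_i<\sg_j\}$. In this notation the statistics
of~\cite{RR} are
\[
\Del_q(\sg)=\{j>q\mid c_j(\sg)<q\},\qquad
\Des_q(\sg)=\{j\ge q\mid \sg_j>\sg_{j+1}\}\cup(\Del_q(\sg)-1),
\]
\[
\inv_q(\sg)=\sum_{j>q}\min\{j-q,\ j-1-c_j(\sg)\},\qquad
\rmaj_q(\sg)=\sum_{j\in \Des_q(\sg)}(m-j).
\]
For $q=1$ the subscript is omitted. Call $X\subseteq S_m$ {\it $q$-balanced} if
\[
\sum_{\pi\in X}t^{\inv_q(\pi)}=\sum_{\pi\in X}t^{\rmaj_q(\pi)}.
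\]
Intervals and order ideals refer to the weak order: $u\le v$ if every pair of
letters which is inverted in $u$ is inverted in $v$.

\begin{df}\label{move}
Let $x<z$ be letters which are adjacent in $\pi$, in either order. Let $W$ be the
set of letters which are smaller than $z$ and precede both. Exchanging $x$
and $z$ is a {\bf $q$-move} if
\[
\#W\ge q\qquad\mbox{and}\qquad \max W>x .
\]
It is a {\bf down} move if it turns $zx$ into $xz$, and an {\bf up} move
otherwise. The {\bf $q$-classes} are the classes of the equivalence relation
generated by the $q$-moves.
\end{df}

For example, the $2$-classes of $S_4$ are $\{1324,1342\}$, $\{2314,2341\}$,
$\{3124,3142\}$, $\{3214,3241\}$ and $16$ singletons.

\begin{thm}\label{main1}
[See Proposition~\ref{interval} and Theorems~\ref{hookq} and~\ref{finest}].
\begin{enumerate}
\item Every $q$-class is a $q$-balanced interval. Its generating function is
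given by a hook formula.
\item Let $S_m$ be partitioned into intervals. All the parts are $q$-balanced
if and only if every part is a union of $q$-classes.
\item For $q=1$ the same holds for partitions into sets of linear extensions of
arbitrary posets on $[n]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2} [See Theorem~\ref{down}].
A lower order ideal of $S_m$ is $q$-balanced if and only if it is a union of
$q$-classes.
\end{thm}

In an occurrence of a {\it dashed pattern}~\cite{BS}, letters which are not
separated by a dash must be adjacent. A pattern without dashes is
{\it consecutive}. For a consecutive pattern $\tau\in S_k$, $k\ge2$, put
\[
\Pat(q,\tau)=\{\,\upsilon_1\dash\cdots\dash\upsilon_q\dash(\tau_1+q)\cdots(\tau_k+q)
\mid \upsilon\in S_q\}.
\]
Then $\Pat(q)=\Pat(q,21)$. The next statement contains the case $r=q$ treated
in~\cite{RR}.

\begin{cor}\label{main3} [See Corollary~\ref{levels}].
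Equidistribution of $\inv_q$ and $\rmaj_q$ persists when $\Des_r(\pi^{-1})$ and
$\Del_r(\pi^{-1})$ are prescribed for all $r\le q$ simultaneously. The set
$\{\pi\in S_m\mid \pi^{-1}\mbox{ avoids }\Pat(r)\}$ is $q$-balanced for all
$m$ if and only if $r\le q$.
\end{cor}

Let $\Occ_\tau(\sg)$ be the set of positions at which an occurrence of $\tau$
begins. Let $\Occ_{q,\tau}(\sg)$ be the set of positions at which the last
block of an occurrence of a pattern from $\Pat(q,\tau)$ begins.

\begin{df}\label{adm}
A consecutive pattern $\tau$ is {\bf admissible} if
$\{\pi\in S_n\mid \Occ_\tau(\pi^{-1})=B\}$ is $1$-balanced for all $n$ and $B$.
A pattern, with or without dashes, is {\bf weakly admissible} if the set of
$\pi\in S_n$ whose inverse avoids it is $1$-balanced for all $n$.
\end{df}

The Foata--Sch\"utzenberger theorem amounts to the admissibility of $21$.

\begin{thm}\label{main4} [See Subsection~\ref{transfer}].
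Fix $q$ and a consecutive pattern $\tau$.
\begin{enumerate}
\item The sets
$\{\pi\in S_m\mid \Occ_{q,\tau}(\pi^{-1})=B_1,\ \Del_q(\pi^{-1})=B_2\}$
are $q$-balanced for all $m,B_1,B_2$ if and only if $\tau$ is admissible.
\item The sets $\{\pi\in S_m\mid \pi^{-1}\mbox{ avoids }\Pat(q,\tau)\}$ are
$q$-balanced for all $m$ if and only if $\tau$ is weakly admissible.
\end{enumerate}
\end{thm}

For $\tau=21$ the sets in part 1 are the sets~(\ref{RRset}), because
$\Des_q$ is the disjoint union of $\Occ_{q,21}$ and $\Del_q-1$.

Call $s\in[k-1]$ an {\it overlap} of $\tau\in S_k$ if $\tau_1\cdots\tau_{k-s}$ and
$\tau_{s+1}\cdots\tau_k$ are order isomorphic. Call $\tau$
{\it non-overlapping} if $k-1$ is its only overlap. The defect of a forest is
defined in Subsection~\ref{forests}, and cluster posets in
Subsection~\ref{consec}.

\begin{thm}\label{main5} [See Subsection~\ref{consec}].
Let $\tau\in S_k$ be a consecutive pattern, $k\ge2$.
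\begin{enumerate}
\item $\tau$ is admissible if and only if all its cluster posets are forests of
defect $0$.
\item It suffices to test Definition~\ref{adm} for $n<3k^2$, and admissibility
can be decided in time polynomial in $k$.
\item If $\tau$ is admissible, then $\tau$ or its reverse satisfies
\[
\tau_1=1,\quad 1,2,\ldots,\tau_k\mbox{ appear in increasing order},\quad
\inv(\tau)=\rmaj(\tau^{-1}). \leqno(*)
\]
\item For non-overlapping $\tau$, this necessary condition is equivalent to
admissibility, and also to weak admissibility.
\end{enumerate}
\end{thm}

\begin{thm}\label{main6} [See the Appendix].
A pattern of length $k\ge3$ with at least one dash is weakly admissible if and
only if it, or its reverse, is the pattern in $\Pat(1,\rho)$ for a weakly
admissible consecutive pattern $\rho$. If neither has the form
$1\dash(\rho_1+1)\cdots(\rho_{k-1}+1)$, equidistribution fails for $n=k$ or for
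$n=k+1$.
\end{thm}

In particular, no classical pattern of length at least $3$ is weakly admissible.

\begin{exa}\rm
The pattern $\tau=153462$ is non-overlapping, $\tau^{-1}=163425$, and
$\inv(\tau)=\rmaj(\tau^{-1})=6$. So $\tau$ is admissible, and equidistribution
holds for $\Pat(q,\tau)$ for every $q$. But $163425\to163245$ is a $1$-move,
so the sets concerned are not unions of classes. Thus the hypothesis on the
parts in Theorem~\ref{main1} cannot be dropped.
\end{exa}

\begin{rem}\rm
In \cite[Theorem~2.6 and Corollary~11.8]{RR} the exponent $\des_q(\pi)$ should
read $\des_q(\pi^{-1})$. Indeed, $3412$ is an involution which avoids
$1\dash32$ and has one descent and four inversions, whereas one descent in $S_4$
forces $\rmaj\le3$.
\end{rem}

\section{Preliminaries}\label{pre}

\subsection{The Covering Map}\label{cov}

The numbers $c_j(\sg)\in\{0,\ldots,j-1\}$ can be chosen freely and determine
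$\sg$. Let $\pi\in S_m$ and $\sg=\pi^{-1}$. Then $c_j(\sg)$ counts the letters
smaller than $j$ which precede $j$ in $\pi$, and the canonical presentation of
$\pi$ is the product over $j=2,\ldots,m$ of the factors
$s_{j-1}s_{j-2}\cdots s_{c_j(\sg)+1}$. Hence the covering map
$f_q:S_m\to S_n$ of \cite[Definition~8.1]{RR} is given by
\begin{equation}\label{code}
f_q(\pi)=\eta^{-1},\qquad
c_{j-q+1}(\eta)=\max\{c_j(\sg)-q+1,\,0\}\quad(q\le j\le m).
\end{equation}
By \cite[Proposition~8.6 and Remark~11.1]{RR},
\begin{equation}\label{pair}
\inv_q(\pi)=\inv(f_q(\pi)),\qquad \rmaj_q(\pi)=\rmaj(f_q(\pi)).
\end{equation}
Put $H(\pi)=(\min\{c_j(\sg),q\})_{j\le m}$. By~(\ref{code}), $H(\pi)$ and
$f_q(\pi)$ together determine $\pi$. Also, if $\eta$ has $r$ left-to-right
minima then $\eta^{-1}$ has $q!\,q^{r-1}$ preimages.

\subsection{Labelled Forests}\label{forests}

Let $P$ be a partial order $\prec$ on $[n]$, and let $L(P)\subseteq S_n$ be its set
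of linear extensions. A pair $x\prec y$ is {\it descending} if $x>y$, and
{\it ascending} otherwise. Let $i(P)$ be the number of descending pairs.
Read each chain ending at $y$ as a word, from the bottom up. Let $d(y)$ be the
largest number of descents of such a word, and $a(y)$ the largest number of
ascents. Put $d(P)=\sum_y d(y)$.

$P$ is a {\it forest} if every element covers at most one element. In that case put
$h(y)=\#\{z\mid z\succeq y\}$. Then $d(P)$ is the sum of $h(y)$ over the
descending covers $x\prec y$. The {\it defect} of a forest is
$\delta(P)=d(P)-i(P)$. $P$ is {\it regular} if, whenever $y$ covers $x$, every
integer between $x$ and $y$ is comparable with $x$ or with $y$.

\begin{thm}\label{BW} {\rm(Bj\"orner and Wachs \cite{BW1})}
Let $P$ be a forest and $\Theta_P=[n]_t!/\prod_y[h(y)]_t$, where
$[j]_t=1+t+\cdots+t^{j-1}$. Then
$\sum_{w\in L(P)}t^{\rmaj(w)}=t^{d(P)}\Theta_P$. If $P$ is regular, then also
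$\sum_{w\in L(P)}t^{\inv(w)}=t^{i(P)}\Theta_P$.
\end{thm}

In~\cite{BW1} the roots are maximal and the ordinary major index is used. The form
above is obtained by reversing the words and complementing the letters.

\subsection{Binary Search Trees}\label{bst}

The following facts are standard, see~\cite{BW2,HNT1}. Insert the letters of
$w\in S_n$, from left to right, into a binary search tree $T(w)$, regarded as a
poset whose root is least. Then $w\in L(T)$ if and only if $T(w)=T$. Two letters
are incomparable in $T(w)$ exactly when some letter of intermediate value
precedes both in $w$. So the $1$-moves are the exchanges of adjacent incomparable
letters, and the $1$-classes are the sets $L(T)$.

Let $u_T$ be the word obtained by reading, recursively, the root, the left subtree
and the right subtree. Define $v_T$ likewise, with the right subtree first. Then
$L(T)=[u_T,v_T]$, and every cover relation inside this interval is a $1$-move.
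The forest $T$ is regular. Both $i(T)$ and $d(T)$ equal the sum $\lambda(T)$ of
the sizes of all the left subtrees.

\section{The $q$-Classes}\label{classes}

We first describe $f_q$ as a sorting procedure. It is a form of $q-1$ passes of
bubble sort, whose effect on inversion tables is classical
\cite[\S5.2.2]{Kn}.

\begin{lem}\label{stock}
Let $\sg=\pi^{-1}$. Put $\sg_1,\ldots,\sg_{q-1}$ in a stock. At step
$j=q,\ldots,m$ add $\sg_j$ to the stock, and then move the largest letter of the
stock to the end of an output word. Subtracting $q-1$ from the output letters
gives $\eta=f_q(\pi)^{-1}$.
\end{lem}

\pf After each step the stock consists of the $q-1$ smallest letters read so far.
If $c_j(\sg)\ge q-1$, then step $j$ outputs $\sg_j$, and $c_j(\sg)-q+1$ earlier
outputs are smaller. Otherwise it outputs a letter of the old stock, which is
smaller than all the earlier outputs. This agrees with~(\ref{code}). \qed

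\begin{pro}\label{lift}
A $q$-move preserves $H$. The map $f_q$ sends the $q$-moves at $\pi$ bijectively
to the $1$-moves at $f_q(\pi)$, preserving their direction. Hence it maps the
$q$-class of $\pi$ bijectively onto the $1$-class of $f_q(\pi)$.
\end{pro}

\pf A $q$-move on $x<z$ changes only $c_z(\sg)$, between $\#W$ and $\#W+1$. So it
preserves $H$.

Let $x<z$ be the letters in the positions $i,i+1$ of $\pi$. Exchanging them
exchanges the values $i,i+1$ of $\sg$, which stand in the positions $x,z$. Call
the values smaller than $i$ {\it low}. Then $W$ is the set of positions to the
left of $z$ which carry low values. In Lemma~\ref{stock}, step $j$ outputs a low
value exactly when $\sg_j$ is low and at least $q-1$ low values precede it.
Therefore the exchange is a $q$-move if and only if a low value is output at
some step $j$ with $x<j<z$.

At a step which outputs a low value, all the letters in the stock are low. So if
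$x<j<z$, then $\sg_x$ is output before step $j$ and $\sg_z$ after it. Conversely,
if a low value is output between $i$ and $i+1$, at step $j$, then one of the two
was read before step $j$ and the other after it. Thus the exchange is a $q$-move if
and only if a low value stands between $i$ and $i+1$ in the output. This is the
condition for a $1$-move in the positions $i-q+1,i-q+2$ of $f_q(\pi)$.

In that case $i$ and $i+1$ are never in the stock together. So they are output in
their original order, and exchanging them in $\sg$ merely exchanges them in the
output. This proves the second assertion. The third follows, since $H$ and $f_q$
determine the permutation. \qed

\begin{lem}\label{closed}
If $u$ admits no down $q$-move, then $\{\pi\mid\pi\ge u\}$ is closed under down
$q$-moves.
\end{lem}

\pf Suppose that $\pi\ge u$ and that a down move $zx\to xz$, with set $W$, leads out
of this set. Then $z$ precedes $x$ in $u$. The letters of $W$ are not inverted with
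$z$ in $\pi$, so they precede $z$ in $u$ as well. Let $b=\max W$, so that $x<b<z$.
The factor of $u$ from $z$ to $x$ does not contain $b$. Hence it contains adjacent
letters $z'x'$ with $z'>b>x'$. All the letters of $W$ precede $z'$ and are smaller
than $z'$. So $z'x'\to x'z'$ is a down $q$-move in $u$, a contradiction. \qed

\begin{pro}\label{interval}
Every $q$-class is an interval $[u,v]$. Each of its elements leads to $u$ by down
$q$-moves and to $v$ by up $q$-moves.
\end{pro}

\pf By Proposition~\ref{lift} and Subsection~\ref{bst}, a class $C$ has elements
$u,v$ with the stated property. Hence $C\subseteq[u,v]$. Let $\pi\in[u,v]$, and
let $u'$ be the least element of the class of $\pi$. Lemma~\ref{closed}, applied to
$u\le\pi$, gives $u\le u'$. Applied to $u'\le v$, it gives $u'\le u$. So
$\pi\in C$. \qed

\section{Equidistribution}\label{equid}

\subsection{Equidistribution on the $q$-Classes}

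\begin{thm}\label{hookq}
Let $C$ be the $q$-class of $\pi\in S_m$ and let $T=T(f_q(\pi))$. Then
\[
\sum_{\pi'\in C}t^{\inv_q(\pi')}=\sum_{\pi'\in C}t^{\rmaj_q(\pi')}
=t^{\lambda(T)}\,\frac{[n]_t!}{\prod_{y\in T}[h(y)]_t}.
\]
\end{thm}

\pf Combine Proposition~\ref{lift}, equation~(\ref{pair}) and
Theorem~\ref{BW}. \qed

\begin{cor}\label{levels}
For $r\le q$, the sets $\Des_r(\pi^{-1})$ and $\Del_r(\pi^{-1})$, and whether
$\pi^{-1}$ avoids $\Pat(r)$, depend only on the $q$-class of $\pi$. For $r>q$,
the set $\{\pi\in S_{r+2}\mid\pi^{-1}\mbox{ avoids }\Pat(r)\}$ is not
$q$-balanced.
\end{cor}

\pf A $q$-move exchanges two consecutive values of $\sg=\pi^{-1}$ which stand in
non-adjacent positions. So it preserves $\Des(\sg)$. It also preserves $H$,
which determines $\Del_r(\sg)$ for $r\le q$. These two sets determine
$\Des_r(\sg)$. Finally, $\sg$ avoids $\Pat(r)$ if and only if
$\Des_r(\sg)=\Del_r(\sg)-1$ \cite[Proposition~9.3]{RR}.

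Now let $r>q$. For $w\in S_j$ write $w^+=w\,(j+2)(j+1)$. The complement of the
given set is $\{\upsilon^+\mid\upsilon\in S_r\}$, and
$f_q(\upsilon^+)=f_q(\upsilon)^+$ by~(\ref{code}). We have
\[
\rmaj(w^+)-\inv(w^+)=\rmaj(w)-\inv(w)+2\des(w).
\]
Since $S_r$ is $q$-balanced, the sum of $\rmaj_q-\inv_q$ over the complement is
$2\sum_{\upsilon}\des(f_q(\upsilon))$. This is positive, as $f_q$ maps $S_r$ onto
$S_{r-q+1}$. Since $S_{r+2}$ is $q$-balanced, the given set is not. \qed

\subsection{Extreme Values on a Poset}

The linear extensions used in the next lemma come from the least
$(P,\omega)$-partition in Stanley's theory~\cite{St}.

\begin{lem}\label{extreme}
For every poset $P$ on $[n]$ there are $w,w'\in L(P)$ with
\[
\rmaj(w)\le\sum_y d(y),\qquad \rmaj(w')\ge\binom n2-\sum_y a(y).
\]
\end{lem}

\pf Note that $\rmaj(w)$ is the sum, over the letters $y$, of the number of
descents in the prefix of $w$ ending at $y$. List $[n]$ by increasing $d$, breaking
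ties in increasing order. If $x\prec y$ then $d(x)\le d(y)$, strictly when $x>y$.
So this word $w$ lies in $L(P)$. It has descents only where $d$ increases, so the
prefix ending at $y$ has at most $d(y)$ descents. For $w'$, list $[n]$ by increasing
$a$, breaking ties in decreasing order, and count ascents in the same way. \qed

\begin{pro}\label{range}
Suppose that $L(P)$ is $1$-balanced. Then $L(P)$ is an interval. Moreover, for each
$y$, every linear extension of $\{z\mid z\preceq y\}$ has exactly $d(y)$ descents
and $a(y)$ ascents.
\end{pro}

\pf A word has at least as many descents, and ascents, as each of its
subsequences. So a linear extension of $\{z\mid z\preceq y\}$ has at least $d(y)$
descents and at least $a(y)$ ascents. Hence $d(y)+a(y)\le\#\{z\mid z\prec y\}$.
Let $N$ be the number of incomparable pairs of $P$. By Lemma~\ref{extreme}, on $L(P)$,
\[
\max\rmaj-\min\rmaj\ \ge\ \binom n2-\sum_y\big(d(y)+a(y)\big)\ \ge\ N\ \ge\
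\max\inv-\min\inv ,
\]
where the last step holds because $i(P)\le\inv\le i(P)+N$. If $L(P)$ is
$1$-balanced, all these are equalities. The middle one gives the second assertion.
The last one gives $u,v\in L(P)$ such that $u$ inverts no incomparable pair and $v$
inverts all of them. Then $L(P)=[u,v]$. \qed

\subsection{The Converse Theorems}

The key step is the following strict inequality.

\begin{lem}\label{key}
Suppose that $w\in S_n$ admits an up $1$-move. Then a sequence of down $1$-moves,
possibly empty, leads from $w$ to some $w'$ with $\rmaj(w')>\inv(w)$.
\end{lem}

\pf Let $T=T(w)$ and $u=u_T\le w$. Define $P$ by letting $x\prec y$ when $x$ precedes
$y$ in both $u$ and $w$. Then $L(P)\subseteq[u,w]$, so every element of $L(P)$ is
reached from $w$ by down $1$-moves. Let $A(y)$ be the set of letters smaller than $y$
which precede $y$ in $w$. Then $\inv(w)=\binom n2-\sum_y\#A(y)$. By
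Lemma~\ref{extreme} it suffices to show that $a(y)\le\#A(y)$ for all $y$, with strict
inequality for some $y$.

We use one property of $u$: a vertex is followed immediately by its left subtree, and
no later letter is smaller than it. Consequently,
\begin{quote}
($\dagger$) if $b\prec x$ and $b>x$, then every $z$ with $b\prec z\preceq x$
satisfies $z<b$.
\end{quote}
Take a chain of $P$ which ends at $y$ and has $a(y)$ ascents. If $b$ is the first letter
of one of these ascents, then $b<y$ by ($\dagger$), so $b\in A(y)$. Hence
$a(y)\le\#A(y)$. In the case of equality, every element of $A(y)$ lies on the chain
and is followed there by a larger letter.

Now let $xy\to yx$ be an up move in $w$. The letters $x<y$ are incomparable in $T$. Their
nearest common ancestor $b$ satisfies $x<b<y$ and $b\prec x$, and both $b$ and $x$ lie in
$A(y)$. If both lie on a chain, then by ($\dagger$) the successor of $b$ on the chain is
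smaller than $b$. So $a(y)<\#A(y)$ for this $y$. \qed

\begin{thm}\label{down}
Let $X\subseteq S_m$ be closed under down $q$-moves; for example, let $X$ be a lower
order ideal. Then $X$ is $q$-balanced if and only if it is a union of $q$-classes.
\end{thm}

\pf One direction is Theorem~\ref{hookq}. For the other, let $X$ be $q$-balanced and
remove from it all the $q$-classes which it contains. The remainder $X_0$ is
$q$-balanced and closed under down $q$-moves. Suppose that $X_0\ne\emptyset$, and
choose $\pi\in X_0$ with $\inv_q(\pi)$ maximal.

If $\pi$ were the top of its class, then by Proposition~\ref{interval} the whole class
would lie in $X$. So $\pi$ admits an up $q$-move. Apply Lemma~\ref{key} to $f_q(\pi)$
and lift the down moves by Proposition~\ref{lift}. By~(\ref{pair}) this gives
$\pi'\in X_0$ with $\rmaj_q(\pi')>\inv_q(\pi)$. Thus $\rmaj_q$ takes a value on $X_0$
which $\inv_q$ does not take, a contradiction. \qed

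\begin{thm}\label{finest}
If $S_m$ is partitioned into $q$-balanced intervals, then every part is a union of
$q$-classes. For $q=1$ the same holds for a partition into $1$-balanced sets of the
form $L(P)$.
\end{thm}

\pf Let $R$ be the union of the parts which are not unions of $q$-classes. The
complement of $R$ is a union of classes, hence so is $R$. Suppose that
$R\ne\emptyset$, and choose $u\in R$ with the fewest inversions. Then $u$ admits no down
$q$-move, and the part containing $u$ has the form $[u,v]$. By Lemma~\ref{closed} this
part is closed under down $q$-moves. By Theorem~\ref{down} it is a union of classes, a
contradiction. The second assertion follows from the first and
Proposition~\ref{range}. \qed

\section{Dashed Patterns}\label{dashed}

Reversing $\pi^{-1}$ complements the letters of $\pi\in S_n$. This replaces $\inv$ and
$\rmaj$ by $\binom n2-\inv$ and $\binom n2-\rmaj$. So reversing a pattern preserves
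admissibility and weak admissibility.

\subsection{The Patterns $\Pat(q,\tau)$}\label{transfer}

\noindent{\bf The Proof of Theorem~\ref{main4}.}
Let $\sg=\pi^{-1}$ and $\eta=f_q(\pi)^{-1}$. Write $\eta=\mu_1u_1\cdots\mu_ru_r$,
where the $\mu_i$ are the left-to-right minima. By~(\ref{code}), the positions of
$\mu_2,\ldots,\mu_r$ form the set $\Del_q(\sg)-q+1$. So prescribing $\Del_q(\sg)$ is
the same as prescribing the sequence $\nu=(\nu_1,\ldots,\nu_r)$ of the lengths of
the $u_i$.

A factor of $\sg$ is preceded by $q$ letters smaller than all of its letters if and only
if $c_j(\sg)\ge q$ for each of its positions $j$. (For the ``if'' part, consider its
smallest letter.) These are the factors whose positions, shifted by $q-1$, lie inside
one $u_i$. In Lemma~\ref{stock} their letters are output at once. Hence
$\Occ_{q,\tau}(\sg)-q+1$ is the set of positions of the occurrences of $\tau$ inside
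$u_1,\ldots,u_r$.

Fix $\nu$, and fix the permutations $w_i\in S_{\nu_i}$ such that $u_i$ is order
isomorphic to $w_i^{-1}$. The words $\eta^{-1}$ then form $L(F)$ for the following forest
$F$. Let $p_i$ be the position of $\mu_i$. Take the chain $p_r\prec\cdots\prec p_1$, and
attach above each $p_i$ the chain whose word is $w_i$ shifted by $p_i$. This forest is
regular, its hooks depend only on $\nu$, and with $\kappa=\sum_i(p_i-1)$,
\[
i(F)=\kappa+\sum_i\inv(w_i),\qquad d(F)=\kappa+\sum_i\rmaj(w_i).
\]
Let $U_i\subseteq S_{\nu_i}$, and let ${\rm st}$ be $\inv$ or $\rmaj$. Sum over the $\pi$
with the given $\nu$ and with $w_i\in U_i$ for all $i$. By Theorem~\ref{BW} and
Subsection~\ref{cov},
\begin{equation}\label{product}
\sum_\pi t^{{\rm st}_q(\pi)}
=q!\,q^{r-1}K_\nu(t)\prod_{i=1}^r\ \sum_{w\in U_i}t^{{\rm st}(w)} .
\end{equation}
Here $K_\nu=t^\kappa\Theta_F$ does not depend on ${\rm st}$, and $K_\nu=1$ when $r=1$.

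For part 1, let each $U_i$ be one of the sets in the definition of admissibility. Then
(\ref{product}) proves sufficiency, and its case $r=1$ proves necessity. For part 2, let
$U_i$ consist of the $w$ whose inverse avoids $\tau$, and sum over $\nu$. Sufficiency
is again clear. Necessity follows by induction on $n$, since the term $r=1$ is the only
one with some $\nu_i=n-1$. \qed

\subsection{Consecutive Patterns}\label{consec}

Fix $\tau\in S_k$. For $B\subseteq[n-k+1]$ let
$Y(B)=\{\pi\in S_n\mid \Occ_\tau(\pi^{-1})\supseteq B\}$. By inclusion--exclusion,
for each $n$, the sets in the definition of admissibility are all $1$-balanced if and
only if all the $Y(B)$ are.

Call $\{j,\ldots,j+k-1\}$, for $j\in B$, a {\it window}. Order each window as a chain, by
$j+x-1\prec j+y-1$ when $\tau_x<\tau_y$. If $Y(B)\ne\emptyset$, these chains generate a
poset $P_B$ on $[n]$, and $Y(B)=L(P_B)$. For a sequence of overlaps $s_1,\ldots,s_r$,
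$r\ge0$, take $B=\{1,\,1+s_1,\,1+s_1+s_2,\ldots\}$ and $n=k+\sum s_i$. Each new window meets
the earlier ones in a chain on which the orders agree, so $Y(B)\ne\emptyset$. The
resulting posets are the {\it cluster posets} of $\tau$; they were introduced by
Elizalde and Noy~\cite{EN}. Every $P_B$ is a disjoint union of points and of
translated cluster posets.

\begin{pro}\label{forest}
A nonempty set $Y(B)$ is $1$-balanced if and only if $P_B$ is a forest of defect $0$.
\end{pro}

\pf The two elements of a cover relation are consecutive in the chain of some window.
This has two consequences.
\begin{itemize}
\item[(a)] An integer lying between them is comparable with both.
\item[(b)] Two incomparable elements, each of which covers $y$ or is covered by $y$, lie on
opposite sides of $y$. (Otherwise one window would contain both.)
\end{itemize}
By (a), $P_B$ is regular. So for forests the claim follows from Theorem~\ref{BW}.

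Suppose that $Y(B)$ is $1$-balanced and that $P_B$ is not a forest. Let $y$ be minimal among
the elements which cover more than one element. By (b), $y$ covers exactly two elements
$z,z'$, and $z<y<z'$. By minimality, the elements $\preceq z$ form a chain, and so do the
elements $\preceq z'$. Write these chains as words $UF$ and $UF'$, where $U$ is their
common part. The words $F,F'$ are nonempty, and no letter of $F$ is comparable with a
letter of $F'$. By (a), no letter of one of them lies between two consecutive letters of
the other. Since $z<z'$, all the letters of $F$ are smaller than all the letters of $F'$.
Put $e=\des(F)+\des(F')$.

\smallskip
{\bf Case 1:} $U$ is nonempty, with last letter $x$. By (b), $x$ is larger than the first
letter of $F$ and smaller than the first letter of $F'$. So $xFF'y$ has $e+2$ descents,
while $xF'Fy$ has $e+1$. This contradicts Proposition~\ref{range}.

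\smallskip
{\bf Case 2:} $U$ is empty. The word $FF'y$ has $e+1$ descents, while
$d(y)=\max\{\des(F),\des(F')+1\}$. By Proposition~\ref{range}, $\des(F)=0$. The same
word has $\asc(F)+\asc(F')+1$ ascents, while $a(y)=\max\{\asc(F)+1,\asc(F')\}$. So
$\asc(F')=0$. Thus $Fy$ is increasing and $F'y$ is decreasing.

The first letter of $Fy$ is minimal in $P_B$ and is covered by the second. So these two
letters are the positions of the values $1$ and $2$ of $\tau$ in some window, and $1$
precedes $2$ in $\tau$. The same argument for $F'y$ shows that $2$ precedes $1$, a
contradiction. \qed

\noindent{\bf The Proof of Theorem~\ref{main5}.}
Part 1 follows from Proposition~\ref{forest}, since the defect is additive over disjoint
unions.

\smallskip
{\it Parts 3 and 4.} A single window has defect $\delta_0=\rmaj(\tau^{-1})-\inv(\tau)$,
which must vanish. Consider $B=\{1,k\}$, $n=2k-1$. If $\tau_1\ne1$ and $\tau_k\ne1$, then
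$k$ covers an element of each window, and $P_B$ is not a forest. So, after a reversal if
necessary, we assume from now on that $\tau_1=1$.

Adding a window with overlap $k-1$ attaches a chain of $k-1$ new letters above the last
position $x$. This adds $\delta_0+(k-1)d(x)$ to the defect. In a single window, $d(x)=0$
if and only if $1,\ldots,\tau_k$ appear in increasing order. This proves part 3.
If $(*)$ holds, then $d(x)=0$ again after each such addition. So a non-overlapping $\tau$
which satisfies $(*)$ is admissible, and hence weakly admissible.

Conversely, let $\tau$ be non-overlapping and weakly admissible. The case $n=k$ gives
$\delta_0=0$, so all the $Y(B)$ with $\#B\le1$ are $1$-balanced. For $n=2k-1$ the only other
nonempty set is $Y(\{1,k\})$. By inclusion--exclusion it is $1$-balanced too. Only these
two facts were used to derive part 3, so part 4 follows.

\smallskip
{\it Part 2.} If the test succeeds for $n<3k^2$, we may again assume that $\tau_1=1$ and
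$\delta_0=0$. Let $P$ be a cluster poset which is a forest, and let
$y_1\prec\cdots\prec y_k$ be its last window. Put $p(y)=\#\{z\mid z\prec y\}$ and
\[
V(P)=\big(1,\ (p(y_i),d(y_i),h(y_i))_{i\le k}\big)\in\mathbb{Q}^{3k+1}.
\]
Let $P'$ be obtained by adding a window with overlap $s$, and put $\ell=k-s$. The new
chain has the form $x_1N_1x_2N_2\cdots x_\ell N_\ell$. Here the $x_j$ are among the $y_i$,
and the $N_j$ are words in new letters, which are larger than all the old ones. The indices
of the $x_j$ among the $y_i$, and the relative order of the letters of the new chain, depend
only on $s$. Below, ``constant'' means ``depending only on $s$ and on the place in the new
chain''.

If $j<\ell$, a letter of $N_j$ is incomparable with every old element strictly between $x_j$
and $x_{j+1}$. So $P'$ is a forest if and only if
\begin{equation}\label{lin1}
p(x_{j+1})-p(x_j)-1=0\qquad\mbox{for all $j<\ell$ with $N_j$ nonempty}.
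\end{equation}
In that case $P'$ arises by inserting $N_j$ into the edge $x_jx_{j+1}$ and attaching $N_\ell$
above $x_\ell$. For $j<\ell$ put $e_j=\des(x_jN_jx_{j+1})-\des(x_jx_{j+1})$. The insertion of
$N_j$ raises $d$ by $e_j$ on each of the $h(x_{j+1})$ old elements $\succeq x_{j+1}$. Each
letter of $N_j$ forms a descending pair with each of these elements. Therefore, with $d$ and
$h$ taken in $P$,
\begin{equation}\label{lin2}
\delta(P')-\delta(P)=\sum_{j<\ell}(e_j-|N_j|)\,h(x_{j+1})
+\sum_{j\le\ell}|N_j|\,d(x_j)+\mbox{constant}.
\end{equation}
On the letters of $x_jN_j$, the new values of $p$ and $d$ are $p(x_j)$ and $d(x_j)$ plus
constants. The new value of $h$ at $x_j$ is $h(x_j)$ plus a constant. On $N_j$ it is
$h(x_{j+1})$ plus a constant if $j<\ell$, and a constant if $j=\ell$. Hence
$V(P')=M_sV(P)$ for a matrix $M_s$ which depends only on $s$. The left side of (\ref{lin1})
and the right side of (\ref{lin2}) are linear forms in $V(P)$. Let $\Lambda$ be the set of
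all these forms, for all overlaps $s$.

We finish with the usual dimension argument for weighted automata~\cite{Sch}. Let $V_0$ be
the vector of a single window, and let $E_r$ be the span of all the vectors
$M_{s_i}\cdots M_{s_1}V_0$ with $i\le r$. Since $E_{r+1}=E_0+\sum_sM_sE_r$, this increasing
sequence is constant once two consecutive terms agree. So $E_r\subseteq E_{3k}$ for all $r$.

Suppose that the cluster posets with at most $3k+1$ overlaps are forests of defect $0$. Then
$\Lambda$ vanishes on $E_{3k}$. If $\Lambda$ vanishes on $E_{3k}$, then by induction on the
number of overlaps all the cluster posets are forests of defect $0$. The cluster posets in the
hypothesis have at most $k+(3k+1)(k-1)<3k^2$ elements, which proves the first claim. For the
second, a basis of $E_{3k}$ can be computed and tested against $\Lambda$ in polynomial
time. \qed

\begin{rem}\label{open}\rm
We do not know whether a weakly admissible consecutive pattern with more than one overlap must
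be admissible. We also do not know whether Theorem~\ref{main1}(3) holds for $q\ge2$.
\end{rem}

\section{Appendix. Patterns with a Dash: The Proof}

We prove the last assertion of Theorem~\ref{main6}. The first then follows from
Theorem~\ref{main4}(2) with $q=1$.

Let $\tau\in S_k$ be the underlying permutation. Number its gaps $0,\ldots,k$, and let $G$
consist of $0$, $k$ and the gaps which carry a dash. Thus $\#G\ge3$. Assume that
equidistribution holds for $n=k$ and $n=k+1$. The case $n=k$ gives
$\inv(\tau)=\rmaj(\tau^{-1})$.

Call $\tau$ {\it skew} if, for some $0<g<k$, its first $g$ letters exceed all the others.
A permutation and its reverse cannot both be skew. So we may assume that $\tau$ is not skew;
in particular it is not decreasing.

For $0\le g,v\le k$, let $\sg(g,v)\in S_{k+1}$ be obtained by inserting $v+\frac12$ in gap $g$
and renumbering. The elements of $S_{k+1}$ which contain the pattern are the $\sg(g,v)$ with
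$g\in G$. Put
\[
\alpha(g,v)=\inv(\sg(g,v))-\inv(\tau)
=\#\{i\le g\mid\tau_i>v\}+\#\{i>g\mid\tau_i\le v\},
\]
\[
\beta(g,v)=\rmaj(\sg(g,v)^{-1})-\rmaj(\tau^{-1}).
\]
Let $I_j$ and $R_j$ be the numbers of {\it distinct} permutations $\sg(g,v)$, $g\in G$, with
$\alpha=j$ and with $\beta=j$, respectively. By assumption $I_j=R_j$ for all $j$.

Apply Theorem~\ref{BW} to a chain together with an isolated point. It shows that for each $g$
and each $j\in\{0,\ldots,k\}$ there is exactly one $v$ with $\beta(g,v)=j$. Denote the
corresponding permutation by $\sg_g^j$. Let $e_x$ be the number of $i<x$ such that $i+1$
precedes $i$ in $\tau$. Call $x$ a {\it $j$-letter} if $j=e_x$ or $j=e_x+k+1-x$.

\begin{lem}\label{coincide}
$\sg_g^j=\sg_{g'}^j$ if and only if all the letters of $\tau$ between the gaps $g$ and $g'$ are
$j$-letters.
\end{lem}

\pf Let $g<g'$. Suppose that deleting $x=\sg_{g+1}$ and deleting $y=\sg_{g'+1}$ from $\sg$ both
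give $\tau$, and say $x<y$. Comparing the two results entry by entry, starting at position $g+1$,
shows that $\sg_{g+1},\ldots,\sg_{g'+1}$ equals $x,x+1,\ldots,y$. The case $x>y$ is symmetric. So
$\sg$ arises from $\tau$ by splitting any one of the letters between the two gaps into two adjacent
consecutive values.

Splitting a letter $x$ into an increasing pair gives $\beta=e_x$. Splitting it into a decreasing
pair gives $\beta=e_x+k+1-x$. The resulting permutation is an insertion in each of the two gaps
next to $x$. Both implications follow. \qed

Let $b$ be maximal such that $b,b-1,\ldots,1$ appear in this order in $\tau$. Then $b<k$.

\medskip
{\bf Step 1: $j=k$.} Since $\tau$ is not skew, $\alpha=k$ only for $\sg(0,k)$ and $\sg(k,0)$. So
$R_k=I_k\le2$. The $k$-letters are $1,\ldots,b$, hence $\sg_0^k\ne\sg_k^k$. By
Lemma~\ref{coincide}, every gap $g\in G$ with $0<g<k$ has only letters $\le b$ on its left, or only
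such letters on its right. The second case would make $\tau$ skew. So for each such $g$,
\begin{equation}\label{prefix}
g\le b\qquad\mbox{and}\qquad\tau_1\cdots\tau_g=b\,(b-1)\cdots(b-g+1).
\end{equation}
If $b=1$, then $\tau_1=1$ and $G=\{0,1,k\}$, as claimed. Assume from now on that $b\ge2$. We derive
a contradiction.

\medskip
{\bf Step 2: $j=0$.} We show that $b\in G$. Suppose not. The equation $\alpha(g,v)=0$ requires
$\{\tau_1,\ldots,\tau_g\}=[g]$ and $v=g$. By~(\ref{prefix}) this leaves only $g=0$ and $g=k$, so
$I_0\le2$. The only $0$-letter is $1$. The gap which follows it is not $k$, since $\tau$ is not
skew, so by~(\ref{prefix}) it is not in $G$. Hence $R_0=\#G\ge3$, a contradiction.

\medskip
{\bf Step 3: $j=k-1$.} By Step 2, $\tau$ is $b\cdots21$ followed by a shifted permutation
$\rho\in S_{k-b}$. The equation $\inv(\tau)=\rmaj(\tau^{-1})$ now reads
\[
\inv(\rho)=\rmaj(\rho^{-1})+(b-1)(k-b).
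\]
So $\rho$ is not monotone, and $b\le k-3$.

Since $\tau$ is not decreasing, $x$ is a $(k-1)$-letter only if $e_x=x-2$. This fails for all
$x\le b$. It also fails for $x=k$, because $\rho$ is not decreasing. As
$G\subseteq\{0,\ldots,b\}\cup\{k\}$, Lemma~\ref{coincide} gives $R_{k-1}=\#G$.

On the other hand, $\alpha(0,v)=v$ and $\alpha(k,v)=k-v$. For $0<g\le b$ we have
$\alpha(g,v)\le b$ when $v\le b$, and $\alpha(g,v)=v-g$ when $v>b$. So each gap in $G$ contributes
at most one permutation with $\alpha=k-1$, and the gap $b\ge2$ contributes none. Hence
$I_{k-1}<\#G=R_{k-1}$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BS} E. Babson and E. Steingr\'{\i}msson, Generalized permutation patterns and a
classification of the Mahonian statistics, {\it S\'em. Lothar. Combin.} 44 (2000), B44b.

\bibitem{BR} D. Bernstein and A. Regev, A Foata bijection for the alternating group and for
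$q$-analogues, {\it S\'em. Lothar. Combin.} 53 (2005), B53b.

\bibitem{BW1} A. Bj\"orner and M. L. Wachs, $q$-Hook length formulas for forests,
{\it J. Combin. Theory Ser. A} 52 (1989), 165--187.

\bibitem{BW2} A. Bj\"orner and M. L. Wachs, Permutation statistics and linear extensions of
posets, {\it J. Combin. Theory Ser. A} 58 (1991), 85--114.

\bibitem{DDJSS} T. Dokos, T. Dwyer, B. P. Johnson, B. E. Sagan and K. Selsor, Permutation
patterns and statistics, arXiv:1109.4976.

\bibitem{EN} S. Elizalde and M. Noy, Clusters, generating functions and asymptotics for
consecutive patterns in permutations, {\it Adv. in Appl. Math.} 49 (2012), 351--374.

\bibitem{FS} D. Foata and M.-P. Sch\"utzenberger, Major index and inversion number of
permutations, {\it Math. Nachr.} 83 (1978), 143--159.

\bibitem{HNT1} F. Hivert, J.-C. Novelli and J.-Y. Thibon, The algebra of binary search trees,
{\it Theoret. Comput. Sci.} 339 (2005), 129--165.

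\bibitem{HNT2} F. Hivert, J.-C. Novelli and J.-Y. Thibon, Multivariate generalizations of the
Foata--Sch\"utzenberger equidistribution, arXiv:math/0605060.

\bibitem{Kn} D. E. Knuth, {\it The Art of Computer Programming, Vol.~3}, Addison-Wesley, 1973.

\bibitem{LM} T. X. S. Li and M. Y. F. Miao, Invariant principal order ideals under Foata's
transformation, {\it Electron. J. Combin.} 19(4) (2012), P3.

\bibitem{Liu} S.-H. Liu, Mahonian statistics on words with fixed weak right-to-left minima and on
permutations with a fixed descent set, arXiv:2604.18979.

\bibitem{RR} A. Regev and Y. Roichman, $q$ Statistics on $S_n$ and pattern avoidance,
arXiv:math/0305393.

\bibitem{Sch} M.-P. Sch\"utzenberger, On the definition of a family of automata,
{\it Information and Control} 4 (1961), 245--270.

\bibitem{St} R. P. Stanley, Ordered structures and partitions, {\it Mem. Amer. Math. Soc.} 119
(1972).

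\bibitem{Zh} Y. Zhuang, A lifting of the Goulden--Jackson cluster method to the
Malvenuto--Reutenauer algebra, arXiv:2108.10309.

\end{thebibliography}

\end{document}
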